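\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbb M}
\newcommand{\nn}{\mathbf n}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Knotted charged drops]{Knotted equilibria of a charged conducting drop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Rayleigh's model, a conducting liquid drop $\Omega\subset\R^3$ of given volume and charge is at rest when
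$$H_{\partial\Omega}-\tfrac12|\nabla u|^2=\lambda\quad\hbox{on }\partial\Omega .$$
Here $H_{\partial\Omega}$ is the mean curvature, $u$ is the electrostatic potential of the conductor and $\lambda$ is a constant. Without charge, Alexandrov's theorem leaves only the ball. We prove that a charged equilibrium can be knotted. For each $p\ge2$ and every large $q$ coprime to $p$, there is a smooth equilibrium which is a solid torus with the torus knot $T(p,q)$ as its core. Moreover, for unit volume and every large charge $Q$, at least $cQ^2$ different knot types occur. The solutions look like a rope of $p$ twisted strands, closed along a large circle.
\end{abstract}

\maketitle

\section{Introduction}

A drop of perfectly conducting liquid that occupies a bounded smooth region $\Omega\subset\R^3$ and carries a charge $Q>0$ has energy
\begin{equation}\label{energy}
\mathcal E(\Omega)=\Per(\Omega)+\frac12\int_{\R^3\setminus\Omega}|\nabla u|^2=\Per(\Omega)+\frac{Q^2}{2\,{\rm Cap}(\Omega)} .
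\end{equation}
The potential $u$ is determined by
\begin{equation}\label{pot}
\Delta u=0\ \hbox{ in }\R^3\setminus\overline\Omega,\quad u=\hbox{const}>0\ \hbox{ on }\partial\Omega,\quad u(\infty)=0,\quad \int_{\partial\Omega}|\nabla u|=Q .
\end{equation}
An \emph{equilibrium} is a critical point of $\mathcal E$ among regions of the same volume. Equivalently, for some $\lambda\in\R$,
\begin{equation}\label{EL}
H_{\partial\Omega}-\frac12|\nabla u|^2=\lambda\quad\hbox{on }\partial\Omega .
\end{equation}
Our mean curvature is the sum of the principal curvatures, positive for a ball. If $(\Omega,u)$ solves \eqref{EL}, then so does $(r\Omega,\sqrt r\,u(\cdot/r))$, and its charge is $r^{3/2}Q$. Hence the only parameter of the problem is $Q^2/|\Omega|$.

The model goes back to Rayleigh \cite{Ray}, who found the charge at which the ball loses linear stability. Minimization produces no solutions, because the infimum of \eqref{energy} is not attained for any $Q>0$ \cite{GNR}; see also \cite{MN} and the survey \cite{GR}. Fontelos and Friedman \cite{FF} obtained non-spherical equilibria by bifurcation from the ball, and Zubarev and Zubareva \cite{ZZ} found explicit infinite jets with non-circular section. Charged toroidal drops have been produced in the laboratory, where the charge can reverse their tendency to shrink \cite{FFN}.

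More shapes are known in Gamow's model, in which the charge is spread uniformly over the volume. There one has the tori and double tori of Ren and Wei \cite{RW1,RW2}, the closed Delaunay-type necklaces of del Pino, Musso and Zuniga \cite{DMZ} (see also \cite{ADM}), and the double sphere of del Pino, Frank and Musso \cite{DFM}. None of these is knotted.

This paper answers the following question: \emph{can a charged drop in equilibrium be knotted?} The idea of letting a charged knotted string relax to an equilibrium is at the origin of the theory of knot energies \cite{Fuk,OH}. That theory uses kernels more singular than Coulomb's, and for the M\"obius energy critical torus knots are known \cite{KK}. The Coulomb force itself is too weak to prevent strands from meeting. Simulations and scaling arguments indicate that it pulls a knot tight, until it is held only by self-contact \cite{DKK}. A drop cannot be held in this way, since its boundary must remain embedded. We know of no earlier knotted equilibrium in either Rayleigh's or Gamow's model.

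\subsection{Twisted ropes}\label{ropes}
Fix an integer $p\ge2$ and write points of $\R^3$ as $(w,z)\in\CC\times\R$. For a large radius $d$ and a small twist $k>0$, consider the helix
$$\gamma(t)=(de^{it},t/k).$$
Its vertical translates by multiples of
$$\ell=\frac{2\pi}{pk}$$
form a rope of $p$ strands. Each horizontal plane meets the rope at the vertices of a regular $p$-gon. In the flat manifold $\M=\CC\times(\R/\ell\Z)$ the rope is a single closed curve, parametrized by $t\in\R/2\pi\Z$.

Put $\eta=(1+k^2d^2)^{-1/2}$. The unit vectors normal to $\gamma$ are
$$\nn(\vp,t)=\cos\vp\,(e^{it},0)+\eta\sin\vp\,(ie^{it},-kd).$$
For a small function $f$ on $(\R/2\pi\Z)^2$, let $\Sigma_f\subset\M$ be the torus parametrized by
$$y_f(\vp,t)=\gamma(t)+(1+f(\vp,t))\,\nn(\vp,t),$$
and let $B_f$ be the compact region it bounds. We call $f$ \emph{symmetric} if $f(-\vp,-t)=f(\vp,t)$. This means that $\Sigma_f$ is invariant under $(w,z)\mapsto(\bar w,-z)$. We call $f$ \emph{helical} if it does not depend on $t$. This means that $\Sigma_f$ is invariant under the screw motions $(w,z)\mapsto(e^{ikc}w,z+c)$.

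We close up $q$ periods of the rope along a circle of radius
$$R=\frac{q\ell}{2\pi}=\frac q{pk}$$
by means of the map
\begin{equation}\label{X}
X(w,z)=\Big((R+\re w)\cos\frac zR,\ (R+\re w)\sin\frac zR,\ \im w\Big).
\end{equation}
Let $\Omega_f$ be the image under $X$ of the interior of the lift of $B_f$ to $\R^3$. If $q$ is large and coprime to $p$, then $\Omega_f$ is an embedded solid torus with core
$$\vartheta\mapsto\big((R+d\cos q\vartheta)\,e^{ip\vartheta},\ d\sin q\vartheta\big),\qquad \vartheta\in\R/2\pi\Z .$$
This curve is the torus knot $T(p,q)$.

\subsection{Main Result}
The knot type of a solid torus is, by definition, that of its core.

\begin{theorem}\label{teo1}
For each $p\ge2$ there are positive constants $q_0,Q_0,c$ such that:
\begin{enumerate}
\item[(i)] For every $q\ge q_0$ coprime to $p$, Problem \eqref{pot}--\eqref{EL} has, for some charge, a smooth solution $\Omega$ which is a solid torus of knot type $T(p,q)$.
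\item[(ii)] For every $Q\ge Q_0$ there are at least $cQ^2$ values of $q$ for which such a solution exists with volume $1$ and charge $Q$. These solutions are pairwise non-isotopic.
\end{enumerate}
\end{theorem}

Up to a dilation, the solutions are the regions $\Omega_f$, with $d$ bounded, $k$ of order $(\log q)^{-1/2}$ and $f=O(1/\log q)$. We make no claim of stability. We also do not know whether other knots occur, the trefoil for instance.

\section{Scheme of the proof}

Two balances of forces have to hold together. The first takes place inside the rope, where the tension of the helical strands pulls them towards the axis and their charge pushes them apart. If the rope carries a charge $2\pi\ve$ per unit length, this balance requires $\ve$ to be of order $kd$. The second concerns the closed rope as a whole, which contracts under tension and expands under its own repulsion. It requires $\ve^2\log R\approx p$.

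The first balance is governed by a planar problem. For a finite union $K$ of disjoint closed discs in $\CC$, let
$$\rho_2(K)=\min\Big\{-\iint\log|x-y|\,dm(x)\,dm(y)\ :\ m\hbox{ a probability measure on }K\Big\}$$
be its Robin constant. For $a=(a_0,\dots,a_{p-1})\in\CC^p$ with distinct entries and $d$ large, set
$$W_d(a)=\rho_2\Big(\bigcup_{l}\{|w-da_l|\le1\}\Big)+\Big(1-\frac1p\Big)\log d .$$
Let $a^0=(e^{2\pi il/p})_l$ be the regular polygon. To a loop $\zeta:\R/2\pi\Z\to\CC$ we associate the vector $\vec\zeta(t)=(\zeta(t+2\pi l/p))_l$. Define
\begin{equation}\label{defA}
\begin{aligned}
\frac1{\mu_d}&=-\frac{\partial}{\partial r}W_d(ra^0)\Big|_{r=1},\\
\mathcal A_d(\zeta)&=\int_0^{2\pi}\Big(|\zeta'|^2+\mu_d\,D^2W_d(e^{it}a^0)[\vec\zeta,\vec\zeta\,]\Big)\,dt .
\end{aligned}
\end{equation}
The following lemma is proved in the Appendix.

\begin{lemma}\label{planar}
There are $d_0$ and $c_0>0$ such that, for $d\ge d_0$, the function $W_d$ is smooth near the polygons $e^{it}a^0$,
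\begin{equation}\label{mu}
\Big|\frac{p-1}{p}\,\mu_d-1\Big|\le\frac1{10},
\end{equation}
and $\mathcal A_d(\zeta)\ge c_0\int_0^{2\pi}|\zeta|^2$ for every trigonometric polynomial $\zeta=\sum_{n\ne0}\zeta_ne^{int}$ with real coefficients.
\end{lemma}

We fix such a $d_0$, large enough that $d_0\sin(\pi/p)\ge5$. From now on $d\in[d_0,2d_0]$ and $k$ is small, so that the tube of radius $3$ about $\gamma$ is embedded in $\M$. We put
$$c_*=\frac{2p\,d_0^2}{p-1},\qquad D=2d_0+3,\qquad\alpha=\frac12 .$$
Norms of functions of $(\vp,t)$ are computed in the flat metric
\begin{equation}\label{flat}
d\theta^2+ds^2,\qquad\theta=\vp+t,\quad s=t/k .
\end{equation}
Constants $c,C$ are independent of $d,k,q$, and $o(1)$ denotes a quantity that tends to $0$ with $k$, uniformly in $d$.

\begin{theorem}\label{teo2}
Let $q$ be sufficiently large and coprime to $p$. Let $N\in\mathbb N$ and $Q>0$ satisfy
\begin{equation}\label{NQ}
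\big|N-\sqrt{c_*\log q}\,\big|\le2,\qquad
\Big|\frac{Q^2\log R_0}{8\pi^2R_0}-1\Big|\le\frac1{8N},\qquad R_0:=\frac{q(N+\frac12)}p .
\end{equation}
Then there exist $d\in[d_0,2d_0]$, a number $k$ with
\begin{equation}\label{nonres}
N+\tfrac14\le k^{-1}\le N+\tfrac34,
\end{equation}
and a smooth symmetric $f$ with $\|f\|_{C^{2,\alpha}}\le C/\log q$, such that $|\Omega_f|^{-1/3}\Omega_f$ is an equilibrium of charge $Q$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{teo1}]
Part (i) follows by choosing any $N$ and $Q$ as in \eqref{NQ}.

For (ii), let $R_1$ be the large solution of $8\pi^2R_1/\log R_1=Q^2$, and let $N=\lfloor\sqrt{c_*\log R_1}\rfloor$. Consider the integers $q$ for which $|R_0/R_1-1|\le1/(10N)$. They satisfy $\log q=\log R_1+O(\log N)$, so both inequalities in \eqref{NQ} hold when $Q$ is large. They fill an interval of length at least $cR_1/N^2\ge c'Q^2$, and among any $p$ consecutive ones there is one coprime to $p$. Finally, the knots $T(p,q)$ with $q>p$ are pairwise inequivalent.
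\end{proof}

Sections \ref{sec3} and \ref{sec4} contain the expansions of the two terms of the equation. In Section \ref{sec5} we find an exact solution in $\M$ with helical symmetry and invert the linearized operator around it, modulo one translation. The inverse is large, of size a power of $1/k$. However, the error made by closing up the rope is a negative power of $R$, and $R$ is exponentially large in $1/k^2$. This allows us to conclude in Section \ref{sec6} with Schauder's fixed point theorem. The Lagrange multiplier left by the translation is detected by a dilation identity and removed by the choice of $d$.

\begin{remark}
Several ingredients come from earlier work. Closing a periodic surface by the map \eqref{X}, with a Coulomb term of size $1/\log R$ cancelling the translation obstruction, is the technique of \cite{DMZ}. The logarithmic balance is already present in \cite{RW1}. Helical filaments modelled on the rotating polygon of the logarithmic $p$-body problem were built for the Ginzburg--Landau equation in \cite{DDMR}. Lemma \ref{planar} is an infinitesimal relative of the minimizing property of that polygon among choreographies \cite{BT}. Condition \eqref{nonres} keeps the length of the tube away from resonance, as is done for constant mean curvature tubes in \cite{MP}. No result of these papers is used in the proofs.
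\end{remark}

\section{Expansion of the mean curvature}\label{sec3}

Let $H[f]$ be the mean curvature of $\Sigma_f$ at $y_f$, and let $H_R[f]$ be that of $\partial\Omega_f$ at $X(y_f)$. Both are functions of $(\vp,t)\in(\R/2\pi\Z)^2$, and they are symmetric if $f$ is. We write $\nu$ for the outer unit normal and $A$ for the second fundamental form.

\begin{prop}\label{curv}
There is $\delta>0$ such that, on the ball $\|f\|_{C^{2,\alpha}}<\delta$, the map $f\mapsto H[f]\in C^\alpha$ is smooth with uniformly bounded derivatives, and
\begin{equation}\label{HR}
\|H_R[f]-H[f]\|_{C^\alpha}\le C/R .
\end{equation}
Fix $C_0$. For $\|f\|_{C^{2,\alpha}}\le C_0k^2$ the following holds, with constants depending on $C_0$.
\begin{enumerate}
\item[(a)] The metric of $\Sigma_f$ differs from \eqref{flat} by $O(k^2)$. Moreover $|A|^2=1+O(k^2)$, and $\nu=\nn+O(k^2)$ in $C^1$.
\item[(b)] $\Per(\Omega_f)=4\pi^2pR\,(1+O(k^2))$ and $|\Omega_f|=2\pi^2pR\,(1+O(k^2))$.
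\item[(c)] For helical $f$,
$$H[f]=1+dk^2\cos\vp-(f''+f)+\mathcal R(f),$$
where $\|\mathcal R(f)\|_{C^\alpha}\le Ck^4$ and $\mathcal R$ has Lipschitz constant at most $Ck^2$.
\end{enumerate}
\end{prop}

\begin{proof}
The helix has unit tangent $\mathbf t=\eta(ikde^{it},1)$ and curvature $\kappa=\eta^2k^2d$. Differentiation gives
$$\partial_\vp y_0=\partial_\vp\nn,\qquad k\,\partial_ty_0=\eta^{-1}(1+\kappa\cos\vp)\,\mathbf t+k\eta\,\partial_\vp\nn .$$
Hence $\Sigma_0$ has normal $\nn$ and metric
$$\eta^{-2}(1+\kappa\cos\vp)^2ds^2+\big(d\theta-k(1-\eta)\,ds\big)^2 .$$
As for any tube of radius one, its principal curvatures are $1$ and $\kappa\cos\vp/(1+\kappa\cos\vp)$. Thus, in every $C^m$ norm, the metric is \eqref{flat} up to $O(k^2)$, $|A|^2=1+O(k^2)$ and $H[0]=1+dk^2\cos\vp+O(k^4)$.

The surface $\Sigma_f$ is the normal graph of $f$ over $\Sigma_0$, whose geometry is uniformly bounded. This gives the first assertion and (a). It also gives
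$$H[f]=H[0]-(\Delta_{\Sigma_0}+|A|^2)f+\hbox{(a uniformly quadratic remainder)} .$$
On helical functions $\partial_\theta^2+\partial_s^2=(1+k^2)\partial_\vp^2$, and (c) follows.

The Euclidean metric pulled back by $X$ is
\begin{equation}\label{bent}
|dw|^2+(1+R^{-1}\re w)^2dz^2 .
\end{equation}
For bounded $w$ it is flat up to $O(1/R)$ in every $C^m$ norm, which proves \eqref{HR}. Finally, $\Sigma_f$ has area $4\pi^2/k$ and $B_f$ has volume $2\pi^2/k$, up to factors $1+O(k^2)$. The region $\Omega_f$ consists of $q=pkR$ periods, so (b) holds in the range $R\ge k^{-2}$, the only one we use.
\end{proof}

\section{Expansion of the electrostatic term}\label{sec4}

\subsection{The straight rope}
Let $B\subset\M\cap\{|w|\le D\}$ be a compact region, each horizontal slice of which contains a disc of radius $1/2$. Let $\mathcal H(B)$ be the space of functions $\psi\in H^1_{\rm loc}(\M)$ that vanish on $B$ and have $\nabla\psi\in L^2$. Poincar\'e's inequality on each slice gives
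\begin{equation}\label{poinc}
\int_{\{|w|\le D+3\}}\psi^2\le C\int_\M|\nabla\psi|^2,\qquad\psi\in\mathcal H(B).
\end{equation}

Fix a smooth function $U_0(|w|)$ equal to $0$ for $|w|\le D+1$ and to $\log|w|$ for $|w|\ge D+2$. Put $b=\Delta U_0$. By \eqref{poinc} there is a unique $v\in\mathcal H(B)$ with
$$\int\nabla v\cdot\nabla\psi=\int b\psi\quad\hbox{for all }\psi\in\mathcal H(B).$$
The function $U=U_0+v$ vanishes on $B$ and is harmonic outside it. For $|w|>D+2$ the function $v$ is harmonic with finite energy, so separation of variables shows that it tends to a constant and has zero flux. Thus
$$U=\log|w|+\rho(B)+o(1),\qquad\nabla U\to0\qquad\hbox{as }|w|\to\infty,$$
which defines $\rho(B)$. In particular $U\ge0$, and its flux out of $B$ is $2\pi\ell$. Green's formula for $v$ and $U_0$ gives
\begin{equation}\label{rho}
2\pi\ell\,\rho(B)=\int_\M b\,(U_0+v)=\int_\M b\,U_0+\max_{\psi\in\mathcal H(B)}\int_\M\big(2b\psi-|\nabla\psi|^2\big).
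\end{equation}
The same formula in the plane, with $2\pi$ in place of $2\pi\ell$, gives $\rho_2$. Indeed, the Robin constant is the constant term of the Green function with pole at infinity \cite{Ran}.

For $B=B_f$ we write $\sigma=\partial_\nu U=|\nabla U|$ on $\Sigma_f$, and $g[f]=\sigma^2\circ y_f$.

\begin{lemma}\label{dep}
After decreasing $\delta$, the following holds.
\begin{enumerate}
\item[(a)] Let $Y$ range over the vector fields supported in the tube of radius $3$ about $\gamma$, with $\|Y\|_{C^1}<\delta$. Then $Y\mapsto\rho((I+Y)B_0)$ is smooth, and its derivatives of order at most three are bounded by $C$.
\item[(b)] The map $f\mapsto g[f]\in C^{1,\alpha}$ is smooth for $\|f\|_{C^{2,\alpha}}<\delta$, and its derivatives of order at most two are bounded by $C/k$. For its restriction to helical functions they are bounded by $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\tilde v=v\circ(I+Y)\in\mathcal H(B_0)$ solves
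$$\int\mathsf A\nabla\tilde v\cdot\nabla\psi=\int b\psi,\qquad\mathsf A=\det(I+DY)\,(I+DY)^{-1}(I+DY)^{-T}.$$
By \eqref{poinc}, the functional $\psi\mapsto\int b\psi$ has norm at most $C\ell^{1/2}$. A Neumann series shows that $\tilde v$ is analytic in $Y$, and that its derivatives of order at most three are bounded by $C\ell^{1/2}$ in $\mathcal H(B_0)$. Since $v=\tilde v$ on the support of $b$, formula \eqref{rho} gives (a).

For (b), take $Y=Y_f$, equal to $\chi(r)f\nn$ at the point $\gamma+r\nn$, where $\chi$ is a fixed cut-off function around $r=1$. The function $\tilde v$ and its derivatives in $f$ solve the equation above and its differentiated versions, with zero boundary values. We apply local Schauder estimates \cite{GT} to them successively, on balls of fixed size. They bound the $C^{2,\alpha}$ norms near $\Sigma_0$ by local $L^2$ norms, hence by $C\ell^{1/2}$. Since $g$ is quadratic in $\nabla\tilde v$, we obtain the bound $C\ell\le C/k$.

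For helical data all these functions are invariant under the screw motions. Their $L^2$ norms on a slab of unit height are then $\ell^{-1/2}$ times those on a period, and the bound improves to $C$.
\end{proof}

For a function $\psi$ on $\Sigma_f$, let $\Lambda\psi=-\partial_\nu\hat\psi$, where $\hat\psi$ is the harmonic extension of $\psi$ to $\M\setminus B_f$ with finite energy. This extension minimizes the energy and obeys the maximum principle. Comparison with an extension supported in a collar, and local boundary estimates, give
\begin{equation}\label{DtN}
0\le\int_{\Sigma_f}\psi\,\Lambda\psi\le C\|\psi\|_{H^1}^2,\qquad\|\Lambda\psi\|_{C^\alpha}\le C\|\psi\|_{C^{1,\alpha}} .
\end{equation}

If the boundary moves with normal velocity $\psi$, the variation of $U$ is the extension of $-\sigma\psi$. Green's formula, and the identity $\partial_\nu^2U=-H\sigma$ on the boundary, yield the Hadamard formulas
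\begin{equation}\label{had}
\dot\rho=-\frac1{2\pi\ell}\int_{\Sigma_f}\sigma^2\psi,\qquad \dot g=2\sigma\Lambda(\sigma\psi)-2H\sigma^2\psi .
\end{equation}

\subsection{The limit of small twist}

\begin{lemma}\label{slices}
Let $\xi:\R/2\pi\Z\to\CC$ be continuous. Suppose that for each $t$ the closed unit discs centred at $\xi(t+2\pi l/p)$, $0\le l<p$, are disjoint and lie in $\{|w|<D\}$, and let $K(t)$ be their union. Suppose that, as $k\to0$, the slice at height $z$ of a region $B^k\subset\M$ lies between the two sets obtained from $K(kz)$ by changing the radii to $1\pm o(1)$, uniformly in $z$. Then
$$\rho(B^k)\to\frac1{2\pi}\int_0^{2\pi}\rho_2(K(t))\,dt .$$
\end{lemma}

\begin{proof}
The quantity $\rho$ decreases when the region grows, and $\rho_2$ is continuous in the centres and the radii. So it suffices to treat the case in which the slices are exactly $K(kz)$, with any fixed radius near $1$.

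Discarding $\partial_z\psi$ in \eqref{rho} and maximizing slice by slice gives the upper bound.

For the lower bound, fix $\epsilon'>0$. In the planar version of \eqref{rho} the supremum may be taken over $C_c^\infty(\CC\setminus K)$, because logarithmic cut-offs at infinity have arbitrarily small energy. Such a test function stays admissible and almost optimal when $t$ varies slightly. The functional is concave, so a partition of unity in $t$ yields a smooth function $\psi(w,t)$, of period $2\pi/p$ in $t$ and with bounded support in $w$, which is admissible and $\epsilon'$-optimal for every $K(t)$. Insert $\psi(w,kz)$ in \eqref{rho}. Its $z$-derivative contributes $O(k^2)$ to $\rho$. We let $k\to0$ and then $\epsilon'\to0$.
\end{proof}

Let $\zeta$ be a trigonometric polynomial. On the tube of radius $3$ about $\gamma$ the height $z$ is well defined modulo $2\pi/k$. Let $Z$ be the vector field $(\zeta(kz),0)$, cut off between the radii $2$ and $3$. The map $I+\tau Z$ translates each horizontal section of each strand.

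Let $\|f\|_{C^{2,\alpha}}\le C_0k^2$. At the point $y_f(\vp,t)$ we have $kz=t+O(k^2)$, and the horizontal part of $\nu$ is $e^{i\theta}+O(k^2)$. Therefore
\begin{equation}\label{Znu}
Z\cdot\nu=\psi_\zeta+O(k^2)\ \hbox{ in }C^1,\qquad\psi_\zeta:=\re\big(\overline{\zeta(t)}\,e^{i\theta}\big).
\end{equation}

\begin{lemma}\label{deriv}
For fixed $\zeta$ and $C_0$, the function $\rho(\tau)=\rho((I+\tau Z)B_f)$ satisfies
$$
\begin{aligned}
\rho'(0)&=\frac1{2\pi d}\int_0^{2\pi}DW_d(e^{it}a^0)[\vec\zeta\,]\,dt+o(1),\\
\rho''(0)&=\frac1{2\pi d^2}\int_0^{2\pi}D^2W_d(e^{it}a^0)[\vec\zeta,\vec\zeta\,]\,dt+o(1).
\end{aligned}
$$
\end{lemma}

\begin{proof}
We may argue along a sequence with $k\to0$ and $d$ convergent. The region is $(I+Y)B_0$ with $Y=Y_f+\tau Z\circ(I+Y_f)$, which is affine in $\tau$. By Lemma \ref{dep}(a), $\rho(\tau)$ is bounded in $C^3$ on a fixed interval around $0$. By Lemma \ref{slices}, applied with $\xi=de^{it}+\tau\zeta$, it converges pointwise to
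$$\frac1{2\pi}\int_0^{2\pi}W_d\big(e^{it}a^0+\tau\vec\zeta/d\big)\,dt-\Big(1-\frac1p\Big)\log d .$$
By the Arzel\`a--Ascoli theorem the convergence holds in $C^2$.
\end{proof}

\subsection{The closed rope}

\begin{prop}\label{closed}
Assume that $\|f\|_{C^{2,\alpha}}<\delta$, $g[f]\le C_0$ and $R\ge e^{1/k}$. There is a number
\begin{equation}\label{V}
V=\log R+O(\log(1/k)),
\end{equation}
depending continuously on $(f,d,k)$, with the following property. Let $u$ be harmonic outside $\Omega_f$, equal to $V$ on $\partial\Omega_f$ and zero at infinity. Put $g_R[f]=|\nabla u|^2\circ X\circ y_f$. Then
\begin{equation}\label{gR}
\|g_R[f]-g[f]\|_{C^\alpha}\le CR^{-1/6},\qquad\int_{\partial\Omega_f}|\nabla u|=4\pi^2R\,\big(1+O(R^{-1/6})\big).
\end{equation}
\end{prop}

\begin{proof}
Lift $U$, $\sigma$ and $\Sigma_f$ to $\R^3$, call the lifted surface $\hat\Sigma$, and let $x_0=y_f(0,0)$. Then
\begin{equation}\label{rep}
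-U(x)=\frac1{4\pi}\int_{\hat\Sigma}\Big(\frac1{|x-y|}-\frac1{|x_0-y|}\Big)\sigma(y)\,dA(y).
\end{equation}
Indeed, the difference of the two sides is harmonic in $\R^3$, grows at most logarithmically, and vanishes at $x_0$.

Write $y=(w',z')$. We carry the charge of the straight rope over to the closed one and define
$$P(x)=\frac1{4\pi}\int_{\hat\Sigma\cap\{|z'|<\pi R\}}\frac{\sigma(y)\,dA(y)}{|x-X(y)|},\qquad V=P(X(x_0)).$$
For $x=(w,z)$ we have
\begin{equation}\label{dist}
|X(x)-X(y)|^2=|w-w'|^2+4(R+\re w)(R+\re w')\sin^2\frac{z-z'}{2R}.
\end{equation}

We first prove \eqref{V}. Since $\sigma$ is bounded, the part $|z'|\le\ell$ contributes $O(\log\ell)$ to $V$. For $1\le j<q/2$, each of the two periods $j\ell\le|z'|\le(j+1)\ell$ carries mass $2\pi\ell$, and on them
$$|X(x_0)-X(y)|^{-1}=(j\ell)^{-1}+O(j^{-2}\ell^{-1})+O(R^{-1}).$$
Summing over $j$ gives $V=\log q+O(\log\ell)$, which is \eqref{V}.

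Now let $|w|\le D+1$ and $|z|\le\ell$. We compare $P(X(x))-V$ with \eqref{rep}. For $|z'|\le\sqrt R$, formula \eqref{dist} gives $|X(x)-X(y)|=|x-y|\,(1+O(1/R))$, and likewise for $x_0$. So these parts of the two integrals differ by $O(R^{-1}\log R)$. For $|z'|>\sqrt R$, in each integral the difference of the kernels at $x$ and at $x_0$ is $O(\ell/|z'|^2)$. Hence
\begin{equation}\label{PU}
P(X(x))=V-U(x)+O(\ell R^{-1/2}).
\end{equation}

The function $P$ is invariant under the rotation by $2\pi/q$, so \eqref{PU} gives $|P-V|\le C\ell R^{-1/2}$ on all of $\partial\Omega_f$. By the maximum principle $|u-P|\le C\ell R^{-1/2}$ outside $\Omega_f$. Thus $\tilde U=V-u\circ X$ satisfies
$$|\tilde U-U|\le C\ell R^{-1/2}\quad\hbox{in }\{|w|\le D+1\}\setminus B_f .$$

The maximum principle also gives $|\nabla U|\le\max\sigma$, so $U$ and $\tilde U$ are bounded in this region. They vanish on $\Sigma_f$, and they are harmonic for the flat metric and for \eqref{bent}, respectively. Therefore both are uniformly bounded in $C^{2,\alpha}$ near $\Sigma_f$. Since $\alpha=1/2$, interpolation gives
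$$\|\tilde U-U\|_{C^{1,\alpha}}\le C(\ell R^{-1/2})^{2/5}\le CR^{-1/6}$$
there. Together with $\int_{\Sigma_f}\sigma=2\pi\ell$ and $q\ell=2\pi R$, this proves \eqref{gR}.
\end{proof}

\section{Invertibility of the linearized operator}\label{sec5}

The equation for the straight rope with charge $2\pi\ve$ per unit length, and $\lambda=1$, is
$$G(f):=H[f]-1-\frac{\ve^2}2\,g[f]=0 .$$
By \eqref{had}, $G$ is the first variation of
$$\mathcal F(B)={\rm Area}(\partial B)-{\rm Vol}(B)+\pi\ve^2\ell\,\rho(B).$$

\begin{prop}\label{helical}
For small $k$ there exist $\ve>0$ and a smooth symmetric helical function $f_*$, both continuous in $(d,k)$, such that $G(f_*)=0$ and
\begin{equation}\label{eps}
\|f_*\|_{C^{2,\alpha}}\le Ck^2,\qquad\|f_*\|_{C^{3,\alpha}}\le C,\qquad\ve^2=k^2\big(p\,d^2\mu_d+o(1)\big).
\end{equation}
\end{prop}

\begin{proof}
Apply Lemma \ref{deriv} with $f=0$ and $\zeta=e^{it}$. Since $W_d$ is invariant under rotations, it gives $\rho'(0)=-1/(d\mu_d)+o(1)$. Here $\psi_\zeta=\cos\vp$, so \eqref{had} and \eqref{Znu} give
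$$\rho'(0)=-\frac p{2\pi}\int_0^{2\pi}g[0]\cos\vp\,d\vp+O(k^2).$$
Hence
\begin{equation}\label{force}
\int_0^{2\pi}g[0]\cos\vp\,d\vp=\frac{2\pi}{p\,d\,\mu_d}+o(1).
\end{equation}

We look for $f=k^2F(\vp)$ and $\ve^2=k^2\beta$, with $F$ even and orthogonal to $\cos\vp$. By Proposition \ref{curv}(c) and Lemma \ref{dep}(b), the equation becomes
$$F''+F+\frac\beta2\,g[0]=d\cos\vp+\mathcal R_1(F,\beta).$$
On bounded subsets of $C^{2,\alpha}\times\R$, the size and the Lipschitz constant of $\mathcal R_1$ are $O(k^2)$. By \eqref{force}, the left side is an isomorphism in $(F,\beta)$ onto the even functions of class $C^\alpha$, with uniformly bounded inverse. The contraction mapping principle gives a bounded solution that depends continuously on $(d,k)$.

Testing with $\cos\vp$ and using \eqref{force}, we find $\beta=pd^2\mu_d+o(1)$. Finally, $H[f_*]$ is bounded in $C^{1,\alpha}$, which gives the $C^{3,\alpha}$ bound. Smoothness follows by iteration.
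\end{proof}

From now on $\ve=\ve(d,k)$ is this number. In the rest of the section $\nu,H,A,\sigma,\Lambda$ refer to $\Sigma_*=\Sigma_{f_*}$. Since $G(f_*)=0$, formula \eqref{had} gives
$$DG(f_*)h=\LL(h\,\nn\cdot\nu),\qquad\LL\psi=-\Delta_{\Sigma_*}\psi-|A|^2\psi-\ve^2\sigma\Lambda(\sigma\psi)+\ve^2H\sigma^2\psi .$$
The second variation of $\mathcal F$ along any deformation with normal velocity $\psi$ is $\QQ(\psi)=\int_{\Sigma_*}\psi\,\LL\psi$. Let $\nu_1$ be the component of $\nu$ along the axis $\re w$. It is symmetric, and $\LL\nu_1=0$ by invariance under translations.

\begin{lemma}\label{gap}
Assume \eqref{nonres}, with $N$ large. On symmetric functions, the kernel of $\LL$ is spanned by $\nu_1$, and all other eigenvalues have absolute value at least $ck^2$.
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ be the $H^1$ norm for the metric \eqref{flat}, and let
$$\QQ_0(\psi)=\iint(\psi_\theta^2+\psi_s^2-\psi^2)\,d\theta\,ds .$$
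The function $\sigma$ is bounded in $C^{1,\alpha}$, by the proof of Lemma \ref{dep}(b). So Proposition \ref{curv}(a), \eqref{DtN} and \eqref{eps} show that the associated bilinear forms satisfy
\begin{equation}\label{QQ0}
|\QQ(\psi,\psi')-\QQ_0(\psi,\psi')|\le C_1k^2\|\psi\|\,\|\psi'\| .
\end{equation}
The functions $\cos(m\theta-nt)$ form an orthogonal basis of the symmetric functions. They diagonalize $\QQ_0$, with
\begin{equation}\label{symbol}
\frac{\QQ_0(\psi)}{\|\psi\|^2}=\frac{m^2+n^2k^2-1}{m^2+n^2k^2+1}.
\end{equation}
Given an integer $J$, we split the symmetric functions as $E_-\oplus\R\cos\theta\oplus E_1\oplus E_2$, where
$$E_-={\rm span}\{\cos nt:0\le n\le N\},\qquad E_1={\rm span}\{\cos(\theta-nt):0<|n|\le J\},$$
and $E_2$ is the closed span of the remaining basis functions.

\smallskip
\emph{Step 1: the spaces $E_-$ and $E_2$.} By \eqref{nonres}, $|nk-1|\ge k/4$ for all integers $n$. So for $m=0$ the quotient \eqref{symbol} has absolute value at least $k/5$. If $k$ is small in terms of $J$, then \eqref{QQ0} and \eqref{symbol} give
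\begin{equation}\label{step1}
\QQ\le-ck\|\cdot\|^2\ \hbox{ on }E_-,\qquad\QQ\ge(J^2/3-C_1)\,k^2\|\cdot\|^2\ \hbox{ on }E_2 .
\end{equation}

\emph{Step 2: the space $E_1$.} Its elements are the functions $\psi_\zeta$ in \eqref{Znu}, where $\zeta=\sum_{0<|n|\le J}\zeta_ne^{int}$ has real coefficients. Normalize $\int_0^{2\pi}|\zeta|^2=1$, so that $\|\psi_\zeta\|^2=(2\pi+o(1))/k$. In this step the error terms may depend on $J$.

We differentiate $\mathcal F((I+\tau Z)B_{f_*})$ twice at $\tau=0$. The volume does not change. Let $\mathbf v=(k\zeta'(kz),0)$, and let $\mathbf e$ be the vertical unit vector. The area element is multiplied by $|\nu-\tau(\mathbf v\cdot\nu)\mathbf e|$, whose second derivative at $0$ is $(\mathbf v\cdot\nu)^2(1-(\nu\cdot\mathbf e)^2)$. Hence the area contributes
$$\pi k\Big(\int_0^{2\pi}|\zeta'|^2\,dt+o(1)\Big).$$
By Lemma \ref{deriv} and \eqref{eps}, the last term of $\mathcal F$ contributes
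$$\pi\ve^2\ell\,\rho''(0)=\pi k\Big(\mu_d\int_0^{2\pi}D^2W_d(e^{it}a^0)[\vec\zeta,\vec\zeta\,]\,dt+o(1)\Big).$$
Thus $\QQ(Z\cdot\nu)=\pi k\,(\mathcal A_d(\zeta)+o(1))$.

By \eqref{Znu}, the difference $r=Z\cdot\nu-\psi_\zeta$ has norm $O(k^2)\|\psi_\zeta\|$. By \eqref{QQ0} and \eqref{symbol}, $\QQ(\psi_\zeta,r)=O(k^2)\|\psi_\zeta\|\,\|r\|$. Therefore $\QQ(\psi_\zeta)=\QQ(Z\cdot\nu)+O(k^4)\|\psi_\zeta\|^2$. Since $E_1$ has fixed finite dimension, Lemma \ref{planar} yields
\begin{equation}\label{step2}
\QQ\ge c_1k^2\|\cdot\|^2\ \hbox{ on }E_1,\qquad c_1=c_0/4,
\end{equation}
for $k$ small in terms of $J$. The constant $c_1$ does not depend on $J$.

\smallskip
\emph{Step 3: conclusion.} Fix $J$ so that $J^2/3-C_1\ge c_1+2C_1^2/c_1$. The spaces $E_1$ and $E_2$ are orthogonal for $\QQ_0$. Hence, for $\psi_i\in E_i$, \eqref{QQ0} gives
$$2|\QQ(\psi_1,\psi_2)|\le\frac{c_1}2k^2\|\psi_1\|^2+\frac{2C_1^2}{c_1}k^2\|\psi_2\|^2 .$$
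With \eqref{step1} and \eqref{step2}, this shows that $\QQ\ge\frac12c_1k^2\|\cdot\|^2$ on $E_1\oplus E_2$.

This space has codimension $N+2$, while $E_-$ has dimension $N+1$. By the min-max principle, the eigenvalues $\lambda_1\le\lambda_2\le\cdots$ of $\LL$ on the symmetric functions in $L^2(\Sigma_*)$ satisfy $\lambda_{N+1}\le-ck$ and $\lambda_{N+3}\ge ck^2$. The eigenvalue $0$ of $\nu_1$ must therefore be $\lambda_{N+2}$.
\end{proof}

\begin{prop}\label{inverse}
Assume \eqref{nonres}, with $N$ large. For every symmetric $E\in C^\alpha$ there are a unique $\xi\in\R$ and a unique symmetric $h=\mathcal T(E)\in C^{2,\alpha}$ with
$$DG(f_*)h=E-\xi\nu_1,\qquad\int_{\Sigma_*}h\,(\nn\cdot\nu)\,\nu_1=0 .$$
Moreover $\|\mathcal T(E)\|_{C^{2,\alpha}}\le Ck^{-3}\|E\|_{C^\alpha}$.
\end{prop}

\begin{proof}
By \eqref{DtN}, $\LL:C^{2,\alpha}\to C^\alpha$ is a compact perturbation of $1-\Delta_{\Sigma_*}$. It is also formally self-adjoint. By Lemma \ref{gap}, its range on symmetric functions is the orthogonal complement of $\nu_1$. So we must take $\xi=\int E\nu_1/\int\nu_1^2$, which satisfies $|\xi|\le C\|E\|_{C^\alpha}$. There is then a unique solution $\psi\perp\nu_1$ of $\LL\psi=E-\xi\nu_1$.

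The surface has area $O(1/k)$, so Lemma \ref{gap} gives $\|\psi\|_{L^2}\le Ck^{-5/2}\|E\|_{C^\alpha}$. Local Schauder estimates and \eqref{DtN} give
$$\|\psi\|_{C^{2,\alpha}}\le C\big(\|E\|_{C^\alpha}+\|\psi\|_{C^{1,\alpha}}\big).$$
By interpolation on balls of fixed size, the last norm can be replaced by $\|\psi\|_{L^2}$. We finally set $h=\psi/(\nn\cdot\nu)$ and use \eqref{eps}.
\end{proof}

\section{Resolution of the full problem}\label{sec6}

We now prove Theorem \ref{teo2}. Fix $q,N,Q$ as in \eqref{NQ}. The unknowns are a function $h$ and the two parameters
$$d\in I_1=[d_0,2d_0],\qquad L=1/k\in I_2=[N+\tfrac14,N+\tfrac34].$$
The radius is $R=qL/p$. It is comparable to $R_0$, and
\begin{equation}\label{logR}
k^2\log R=c_*^{-1}+o(1).
\end{equation}
In particular, $R$ exceeds $e^{1/k}$ and every fixed power of $1/k$.

Let $\mathcal B$ be the set of symmetric functions $h(\vp,t)$ with $\|h\|_{C^{2,\alpha}}\le R_0^{-1/7}$, the norm being computed with $L=N+\frac12$. The norms for different $L\in I_2$ are uniformly equivalent. For $h\in\mathcal B$ put $f=f_*+h$. By \eqref{eps} and Lemma \ref{dep}(b) we have $\|f\|_{C^{2,\alpha}}\le Ck^2$ and $g[f]\le C$, so Propositions \ref{curv} and \ref{closed} apply.

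We give $\Omega_f$ the potential $\ve u$, with $u$ as in Proposition \ref{closed}. Equation \eqref{EL} with $\lambda=1$ reads
$$G_R(f):=H_R[f]-1-\frac{\ve^2}2\,g_R[f]=0 .$$
The function $G_R(f)$ is symmetric, since $\Omega_f$ is invariant under the rotation by $\pi$ about the first coordinate axis.

\subsection{The projected equation}
Define
$$\Phi(h,d,L)=\mathcal T\big(DG(f_*)h-G_R(f_*+h)\big).$$
Since $G(f_*)=0$, Proposition \ref{curv} and Lemma \ref{dep}(b) give
$$\|G(f_*+h)-DG(f_*)h\|_{C^\alpha}\le Ck^{-1}\|h\|^2_{C^{2,\alpha}} .$$
By \eqref{HR} and \eqref{gR}, $\|G_R(f)-G(f)\|_{C^\alpha}\le CR^{-1/6}$. Proposition \ref{inverse} and \eqref{logR} then imply that, for large $q$,
$$\|\Phi(h,d,L)\|_{C^{2,\alpha}}\le Ck^{-3}\big(k^{-1}R_0^{-2/7}+R_0^{-1/6}\big)\le R_0^{-1/7}.$$
Thus $\Phi$ takes values in $\mathcal B$. If $h=\Phi(h,d,L)$, then for some $\xi\in\R$
\begin{equation}\label{proj}
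G_R(f)=-\xi\nu_1 .
\end{equation}

\subsection{The dilation identity}
Let $\nu_R$ be the outer normal of $\Omega_f$, and let $Q_f=\ve\int_{\partial\Omega_f}|\nabla u|$ be its charge. We use the three identities
$$\int_{\partial\Omega_f}H_R\,x\cdot\nu_R=2\Per(\Omega_f),\qquad\int_{\partial\Omega_f}x\cdot\nu_R=3|\Omega_f|,$$
$$\int_{\partial\Omega_f}|\nabla u|^2\,x\cdot\nu_R=\int_{\R^3\setminus\Omega_f}|\nabla u|^2=V\int_{\partial\Omega_f}|\nabla u| .$$
The last one follows by integrating ${\rm div}\big(|\nabla u|^2x-2(x\cdot\nabla u)\nabla u\big)=|\nabla u|^2$ over the exterior. Together they give
\begin{equation}\label{vir}
\mathcal P(h,d,L):=\int_{\partial\Omega_f}G_R(f)\,x\cdot\nu_R=2\Per(\Omega_f)-3|\Omega_f|-\tfrac12\,\ve VQ_f .
\end{equation}
By Proposition \ref{curv}(b), \eqref{V} and \eqref{gR},
\begin{equation}\label{P}
\frac{\mathcal P}{2\pi^2R}=p-\ve^2\log R+O\big(k^2\log(1/k)\big),
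\end{equation}
and
\begin{equation}\label{ratio}
\mathcal C(h,d,L):=\frac{Q_f^2}{|\Omega_f|}=\frac{8\pi^2\ve^2R}{p}\,\big(1+O(k^2)\big).
\end{equation}
From \eqref{eps}, \eqref{logR} and the definition of $c_*$ we get
$$\ve^2\log R=\frac p2\cdot\frac{d^2}{d_0^2}\cdot\frac{(p-1)\mu_d}{p}+o(1).$$
In view of \eqref{mu}, it follows that for all $h\in\mathcal B$ and $L\in I_2$
\begin{equation}\label{signs}
\mathcal P(h,d_0,L)>0>\mathcal P(h,2d_0,L).
\end{equation}

\subsection{Conclusion}
Let $\Pi_j$ be the nearest point projection of $\R$ onto $I_j$. Consider the map
$$(h,d,L)\mapsto\big(\Phi,\ \Pi_1(d+\mathcal P),\ \Pi_2(L+Q^2-\mathcal C)\big)$$
of $\mathcal B\times I_1\times I_2$ into itself. This set is convex, and it is compact when $\mathcal B$ carries the $C^2$ topology.

The map is continuous for that topology. Indeed, along a convergent sequence the potentials and the functions $\Phi$ are bounded in $C^{2,\alpha}$. Every subsequential limit solves the limiting linear problem, and that problem has only one solution. By Schauder's theorem there is a fixed point $(h,d,L)$.

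By \eqref{signs}, $d$ is not an endpoint of $I_1$. Hence $\mathcal P=0$. On $\partial\Omega_f$ we have $x\cdot\nu_R=R\,(\nu_1+o(1))$, so \eqref{proj} and \eqref{vir} give
$$0=\mathcal P=-\xi\,qR\,(1+o(1))\int_{\Sigma_*}\nu_1^2 .$$
Therefore $\xi=0$, and $\Omega_f$ solves \eqref{EL}.

It remains to identify the charge. Since $\mathcal P=0$, formulas \eqref{P} and \eqref{ratio} give
$$\mathcal C=\frac{8\pi^2R}{\log R}\,\big(1+O(N^{-2}\log N)\big).$$
If $L$ were the lower or the upper endpoint of $I_2$, we would have $R/R_0=1\mp1/(4N+2)$, and so
$$\mathcal C=\frac{8\pi^2R_0}{\log R_0}\Big(1\mp\frac{1+o(1)}{4N}\Big).$$
By \eqref{NQ}, this means $\mathcal C<Q^2$ in the first case and $\mathcal C>Q^2$ in the second. Neither is possible at a fixed point. Thus $L$ is interior and $\mathcal C=Q^2$. The region $|\Omega_f|^{-1/3}\Omega_f$ is then an equilibrium of volume one and charge $Q$.

If $\partial\Omega_f$ is of class $C^{m,\alpha}$ with $m\ge2$, then $|\nabla u|^2\in C^{m-1,\alpha}$, and \eqref{EL} shows that $\partial\Omega_f$ is of class $C^{m+1,\alpha}$. Hence the boundary is smooth. Finally $\|f\|_{C^{2,\alpha}}\le Ck^2\le C/\log q$, and Theorem \ref{teo2} is proved. \qed

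\section{Appendix}

\begin{proof}[Proof of Lemma \ref{planar}]
We first show that, as $d\to\infty$,
\begin{equation}\label{Wlim}
W_d(a)\to W(a):=-\frac1{p^2}\sum_{l\ne j}\log|a_l-a_j|
\end{equation}
in $C^2$ on a neighbourhood of the polygons $e^{it}a^0$.

The equilibrium measure of a union of disjoint discs has a smooth density on the boundary circles. We write a signed measure of total mass one on these circles as
$$dm_l=\Big(\frac1p+\xi_l+\phi_l(\theta)\Big)\frac{d\theta}{2\pi},\qquad\sum_l\xi_l=0,\quad\int_0^{2\pi}\phi_l=0 .$$
The self-energies of the circles add up to $\|\phi\|^2:=\sum_l\sum_{n\ne0}|\hat\phi_l(n)|^2/(2|n|)$. The products of the masses of distinct circles add up to $1-\frac1p-|\xi|^2$. Hence the logarithmic energy plus $(1-\frac1p)\log d$ equals
$$|\xi|^2\log d+\|\phi\|^2-\sum_{l\ne j}\iint\log\Big|a_l-a_j+\frac{e^{i\theta}-e^{i\theta'}}d\Big|\,dm_l(\theta)\,dm_j(\theta').$$
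The kernel equals $\log|a_l-a_j|+O(1/d)$, with all its derivatives, and its leading part does not see $\phi$. In the Hilbert space variable $x=(\sqrt{\log d}\,\xi,\phi)$, the expression therefore takes the form
$$W(a)+r_0(a)+\langle r_1(a),x\rangle+\langle(I+r_2(a))x,x\rangle .$$
The coefficients $r_j$ are smooth in $(a,d)$, and they are $O((\log d)^{-1/2})$ in $C^2$ as functions of $a$.

For large $d$ this functional is strictly convex. The equilibrium measure has constant potential on the circles, so it is the critical point. It follows that
$$W_d=W+r_0-\tfrac14\langle r_1,(I+r_2)^{-1}r_1\rangle ,$$
which proves smoothness and \eqref{Wlim}. Since $W(ra^0)=W(a^0)-\frac{p-1}p\log r$, we obtain $\mu_d\to p/(p-1)$, and hence \eqref{mu}.

Let $\mathcal A$ be the form in \eqref{defA} with $W$ and $p/(p-1)$ in place of $W_d$ and $\mu_d$. By \eqref{Wlim}, the quotient $|\mathcal A_d(\zeta)-\mathcal A(\zeta)|/\int|\zeta|^2$ tends to zero uniformly in $\zeta$. So it suffices to bound $\mathcal A$ from below. The second differential of $-\log|w|$ in the direction $\zeta$ is $\re(\zeta^2/w^2)$. With $\vartheta_l=\pi l/p$ we find
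$$
\begin{aligned}
\mathcal A(\zeta)&=\int_0^{2\pi}\Big(|\zeta'|^2+\frac1{p-1}\sum_{l=1}^{p-1}\re\frac{(\zeta(t+2\vartheta_l)-\zeta(t))^2}{e^{2it}(e^{2i\vartheta_l}-1)^2}\Big)dt\\
&=2\pi\sum_{n\in\Z}\big(n^2\zeta_n^2+s_n\zeta_n\zeta_{2-n}\big),
\end{aligned}
$$
where
$$s_n=s_{2-n}=\frac1{p-1}\sum_{l=1}^{p-1}\frac{\sin n\vartheta_l\,\sin(2-n)\vartheta_l}{\sin^2\vartheta_l}.$$
We have $s_1=1$ and $s_0=s_2=0$. Hence
$$\frac{\mathcal A(\zeta)}{2\pi}=2\zeta_1^2+4\zeta_2^2+\sum_{n\ge3}\big(n^2\zeta_n^2+(n-2)^2\zeta_{2-n}^2+2s_n\zeta_n\zeta_{2-n}\big).$$
Now $|\sin m\vartheta_l|\le m\sin\vartheta_l$ for $m\ge1$, with strict inequality for $m\ge2$. So $|s_n|<n(n-2)$ for all $n\ge3$. Since the sequence $s_n$ is bounded,
$$\varsigma:=\sup_{n\ge3}\frac{|s_n|}{n(n-2)}<1 .$$
As $\zeta_0=0$, we conclude that $\mathcal A(\zeta)\ge(1-\varsigma)\int|\zeta'|^2\ge(1-\varsigma)\int|\zeta|^2$.
\end{proof}

\end{document}
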